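\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{Crowdsourcing Without a Warm Start: Global Convergence of EM for the One-Coin Dawid--Skene Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crowd labels are commonly aggregated by running the EM algorithm on the Dawid--Skene likelihood. This likelihood is not concave, and existing guarantees require an accurate initial estimate and many labels per task. In this paper, we remove both requirements for the binary one-coin model. When workers are better than chance, population EM converges to the true reliabilities from every positive starting point, including majority voting, under every assignment design that identifies the model. When workers are assigned independently, convergence up to a global sign holds from a small random start, with any proportion of adversarial or guessing workers. We also obtain a linear rate free of the number of workers, finite-sample error bounds, and convergence of sample EM to the global maximum likelihood estimator. The results follow from a new inequality: if each of several independent votes is miscalibrated by at most a given factor, then so is their Bayesian combination.

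\medskip
\noindent Key words: Calibration; Label aggregation; Latent class model; Maximum principle; Non-convex optimization.
\end{abstract}

\section{Introduction}

Crowdsourcing replaces one expert label by several labels from workers of unknown quality. If the qualities were known, the best prediction would be a weighted majority vote \cite{nitzan}. The statistical problem is therefore to learn the weights without seeing any true label. The standard solution, due to Dawid and Skene \cite{ds}, maximizes the marginal likelihood with the EM algorithm.

The main difficulty is that this likelihood is not concave. Richer models inherit the difficulty. For example, Xu, Yuan, Wang and Qu \cite{xu} propose a latent factor model with task and worker subgroups. Their theory concerns an approximate global minimizer of the loss. Their experiments show that the computed solution depends on the initialization, and their best results come from initializing with the Dawid--Skene estimator. This leads back to a basic question: when does likelihood iteration on crowd labels find the truth by itself?

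To our knowledge, the question has remained open even for the binary one-coin model, in which each worker has a single accuracy. Gao and Zhou \cite{gao} and Zhang, Chen, Zhou and Jordan \cite{zhang} guard against local optima by starting EM from a moment or spectral estimate. They also require the information per task to grow like the logarithm of the number of tasks, so that the E-step is nearly exact. This excludes the common case of three to ten labels per task. Other methods replace the likelihood by pairwise agreement rates \cite{bonald,ma}. In particular, Ma, Olshevsky, Saligrama and Szepesv\'ari \cite{ma} characterize the identifiable designs and prove global convergence of gradient descent for a least squares fit to these rates.

Global results for EM are known mainly for continuous data, including symmetric mixtures of two Gaussians \cite{dtz,xhm} and Gaussian models with one latent factor \cite{dagan}. The proofs rely on Gaussian structure. For mixtures of two Bernoulli products, Zhang, Poupart and Trimponias \cite{zpt} study how EM escapes from solutions with an empty component. For binary latent trees, Clancy, Lyu and Roch \cite{clancy} prove concavity of the likelihood near the truth. Neither result excludes spurious fixed points elsewhere.

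In this paper, we answer the question for the binary one-coin model. The results improve on existing guarantees in two respects. First, they are global and need no separation condition. If the workers are better than chance, then EM started from majority voting finds the truth in the large-sample limit under \emph{every} identifiable design. Second, under independent assignment they allow low-quality workers to dominate. Any number of workers may guess or answer adversarially, provided that three workers are informative.

Our proof follows the largest ratio between a fitted and a true reliability. We borrow this device from the analysis of rank-one fits to pairwise agreements \cite{ma,maols}. The new ingredient, which makes it work for the full likelihood, is a calibration inequality for weighted votes. We prove it by merging workers until only two remain.

Section 2 sets up the model, Section 3 explains the approach, and Section 4 describes the algorithm. Section 5 states the results and Section 6 discusses their limits. All proofs are in the Supplementary Materials at the end of the paper.

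\section{Background and Notations}

There are $m$ tasks with arbitrary true labels $Z_i\in\{-1,1\}$, and $n$ workers. Task $i$ is given to a set $J_i$ of workers, and we observe
\[
r_{ij}=Z_iX_{ij},\qquad j\in J_i,
\]
where the $X_{ij}$ are independent random signs with $\E X_{ij}=b_j\in(-1,1)$. We call $b_j$ the \emph{reliability} of worker $j$. The worker is correct with probability $(1+b_j)/2$, guesses if $b_j=0$, and is adversarial if $b_j<0$. We write $\ba$ for a candidate value of $\bb$, and set
\[
h_j=\artanh a_j,\qquad y_j=\artanh b_j .
\]

A \emph{design} is the law of a random set $J$ of workers, independent of a vector $(X_1,\dots,X_n)$ of independent signs with means $b_j$. It may be the sampling law of the $J_i$, or the empirical law of a fixed assignment. We assume $\pi_j=P(j\in J)>0$ for all $j$. A set of positive probability is a \emph{team}. Two workers are adjacent in the \emph{co-labeling graph} if they share a team.

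\begin{assumption}\label{as}
No connected component of the co-labeling graph is bipartite.
\end{assumption}

This is the identifiability condition of \cite{ma}. It holds, for instance, if every worker belongs to some team of size at least three. It is necessary: in a bipartite component, multiplying the reliabilities on one side by a constant and dividing them on the other side leaves the likelihood unchanged.

The Dawid--Skene likelihood puts a uniform working prior on each label. It is an even function of the labels of each task, so its law does not depend on the $Z_i$. Up to an additive constant, its population version is
\begin{equation}\label{L}
L(\ba)=\E\log\Big\{\frac12\prod_{j\in J}(1+a_jX_j)+\frac12\prod_{j\in J}(1-a_jX_j)\Big\}.
\end{equation}
Let $\mathcal A$ be the set of $\ba\in[-1,1]^n$ such that no team contains two workers with $|a_j|=1$. The function $L$ is smooth on $\mathcal A$, and tends to $-\infty$ at the other points of the cube.

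\section{Methodology}

\subsection{The Likelihood Equations}

Under the candidate $\ba$, the posterior mean of a label given the responses $(X_j)_{j\in J}$ is
\[
T_J=\tanh\Big(\sum_{j\in J}h_jX_j\Big),
\]
extended to $\mathcal A$ by continuity. The population EM map is $F_j(\ba)=\E(X_jT_J\mid j\in J)$.

Let $U_j=T_{J\setminus\{j\}}$ be the opinion of the co-workers of $j$. Define $\omega_j(x)=x/(1-a_j^2x^2)$ and
\[
N_j=\E\{\omega_j(U_j)\mid j\in J\},\qquad D_j=\E\{U_j\,\omega_j(U_j)\mid j\in J\}.
\]
Adding worker $j$ to a set multiplies the expression in braces in \eqref{L} by $1+a_jX_jU_j$, and changes the posterior mean to $(U_j+a_jX_j)/(1+a_jX_jU_j)$. Therefore
\begin{align}
\frac{\partial_jL(\ba)}{\pi_j}&=\E\Big(\frac{X_jU_j}{1+a_jX_jU_j}\,\Big|\,j\in J\Big)=b_jN_j-a_jD_j,\label{grad}\\
F_j(\ba)&=a_j+(1-a_j^2)\,\partial_jL(\ba)/\pi_j.\label{em}
\end{align}

\subsection{Calibration}

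For positive $\ba$ and $\bb$, write $c_j=b_j/a_j$ and measure the error by
\[
\Delta(\ba)=\max_j\max(c_j,1/c_j)-1 .
\]
By \eqref{grad}, a stationary point satisfies $c_j=D_j/N_j$. The ratio $D_j/N_j$ compares the confidence that the co-workers claim with the accuracy that they achieve. A spurious stationary point would thus need a group of co-workers that is as badly calibrated as the worst individual.

We show that groups are always better calibrated than this. The statement is false for individual response patterns. When two workers of similar weight disagree, the fitted and true posterior means may even have opposite signs. It becomes true after averaging against any odd nondecreasing function, and $\omega_j$ is such a function.

\section{Algorithm and Implementation}

Let $m_j$ be the number of tasks given to worker $j$. The algorithm is the usual iteration $\ba^{(t+1)}=\hat F(\ba^{(t)})$, where
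\[
\hat F_j(\ba)=\frac1{m_j}\sum_{i:\,j\in J_i}r_{ij}\tanh\Big(\sum_{k\in J_i}h_kr_{ik}\Big).
\]
The predicted labels are $\hat Z_i=\sgn\sum_{j\in J_i}h_jr_{ij}$, with ties broken at random. The \emph{oracle rule} uses $y_j$ in place of $h_j$. We call the iteration of $\hat F$ \emph{sample EM} and that of $F$ \emph{population EM}. In \emph{clipped EM}, each coordinate of $\hat F$ is projected onto $[\delta,1-\delta]$, in the manner of \cite{gao}.

Initialization by majority voting has the population limit $a_j^{(0)}=\E(X_j\sgn\sum_{k\in J}X_k\mid j\in J)$, with $\sgn 0=0$. Writing $S$ for the sum of the co-workers' signs, we have
\[
2a_j^{(0)}=\E\{\sgn(S+1)-\sgn(S-1)\}+b_j\E\{\sgn(S+1)+\sgn(S-1)\}.
\]
If $\bb$ is positive, the first term is positive and the second is nonnegative. Under Assumption \ref{as}, every worker is sometimes tied or outvoted. Hence $\ba^{(0)}\in(0,1)^n$, which is all that Theorem \ref{main} requires of the start.

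\section{Theory}

We begin with the calibration inequality. Throughout, $0<\delta\le1/2$.

\begin{theorem}\label{cal}
Let $X_1,\dots,X_s$ be independent signs with means $b_k\in(0,1)$. Let $a_k\in(0,1)$ satisfy $1/M\le b_k/a_k\le M$, and put $T=\tanh(\sum_kh_kX_k)$.
\begin{enumerate}
\item[(i)] For every odd nondecreasing function $\omega$ on $(-1,1)$,
\[
M^{-1}\E\,\omega(T)\le\E\{T\omega(T)\}\le M\,\E\,\omega(T).
\]
\item[(ii)] If $s\ge2$, $M\le1/\delta$, and all $a_k,b_k$ lie in $[\delta,1-\delta]$, then
\[
\min\big(M\E T-\E T^2,\ M\E T^2-\E T\big)\ge\delta^{11}(M-1)/512 .
\]
\end{enumerate}
\end{theorem}

The factor $M$ in (i) is attained by a single worker, and it does not accumulate as workers are added. This gives our main result.

\begin{theorem}\label{main}
Consider any design and any $\bb\in(0,1)^n$.
\begin{enumerate}
\item[(i)] The map $F$ sends $(0,1)^n$ into itself, and $\Delta(F(\ba))\le\Delta(\ba)$ there.
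\item[(ii)] Under Assumption \ref{as}, $\bb$ is the only stationary point of $L$ in $(0,1)^n$, and population EM converges to $\bb$ from every point of $(0,1)^n$.
\item[(iii)] Let $\kappa=\min_jP(|J|\ge3\mid j\in J)$ and $\gamma=\kappa\delta^{12}/512$. If $\ba,\bb\in[\delta,1-\delta]^n$, then
\[
\Delta(F(\ba))\le(1-\gamma)\Delta(\ba).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Since Assumption \ref{as} is necessary for identifiability, (ii) covers every design under which $\bb$ can be learned. The rate in (iii) depends on the design only through $\kappa$. It does not involve $n$, the largest team size, or any expansion property of the graph. We have not optimized the power of $\delta$.
\end{remark}

Next, we allow reliabilities of unknown sign. The assignment is \emph{independent} if the events $\{j\in J\}$ are independent. This includes the complete design of \cite{gao} and the sampling model of \cite{zhang}. We write $\mathbf e_j$ for the $j$th coordinate vector.

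\begin{theorem}\label{signed}
Suppose that the assignment is independent and that $\bb\in(-1,1)^n$ has at least three nonzero coordinates.
\begin{enumerate}
\item[(i)] The stationary points of $L$ in $(-1,1)^n$ are $\bb$, $-\bb$, $\mathbf 0$, and the points $s\mathbf e_j$ with $b_j=0$.
\item[(ii)] If no $b_j$ is zero, population EM converges to $\bb$ or $-\bb$ from Lebesgue almost every point of $(-1,1)^n$.
\item[(iii)] In general, it converges to $\bb$ or $-\bb$ from every $\ba^{(0)}\in(-1,1)^n$ with $L(\ba^{(0)})>0$. For almost every $\mathbf v\in\mathbb R^n$, it also does so from $\epsilon\mathbf v$ for all sufficiently small $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The data cannot distinguish $\bb$ from $-\bb$, so one bit of outside information is needed. It suffices to know that the worker with the largest $|b_j|$ is honest, which is the analogue of the high-quality worker assumption in \cite{xu}. No honest majority is required.
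\end{remark}

\begin{remark}
Theorem \ref{signed} cannot hold for all designs. Give the team $\{3,4\}$ probability $\epsilon$, and split the remaining probability between $\{1,2,3\}$ and $\{4,5,6\}$. For positive $\bb$ and $\epsilon=0$, the point $(b_1,b_2,b_3,-b_4,-b_5,-b_6)$ is a nondegenerate maximum. It persists as a spurious local maximum for small $\epsilon>0$.
\end{remark}

We now turn to finite samples. The first statement keeps the workers fixed.

\begin{corollary}\label{mle}
Let $J_1,J_2,\dots$ be drawn independently from the design, in the setting of Theorem \ref{main}(ii) or Theorem \ref{signed}. Let $\ba^{(0)}\in(-1,1)^n$ be a point from which population EM converges to $\bb$, and start sample EM at points that converge almost surely to $\ba^{(0)}$. Then, almost surely for all large $m$, sample EM converges to a global maximizer $\hat\ba_m$ of the sample likelihood. Moreover, $\sqrt m(\hat\ba_m-\bb)$ converges in law to $N(\mathbf 0,\mathcal I^{-1})$, where $\mathcal I=-\nabla^2L(\bb)$ is the Fisher information.
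\end{corollary}

The same holds with $-\bb$ in place of $\bb$. The second statement is non-asymptotic and uses no sample splitting.

\begin{theorem}\label{finite}
Fix an assignment in which each task has at most $\ell$ workers. Suppose that each worker has at least $m_0$ tasks and fewer than $d$ co-workers, and that a fraction at least $\kappa>0$ of each worker's tasks have three or more workers. Let $\bb\in[\delta,1-\delta]^n$, $\gamma=\kappa\delta^{12}/512$ and $\eta\in(0,1)$. There is an absolute constant $C$ such that, if
\[
m_0\ge C\gamma^{-2}\delta^{-6}\,\ell\,\{d+\ell\log(4nm_0/\eta)\},
\]
then with probability at least $1-\eta$, simultaneously for all starts in $[\delta,1-\delta]^n$ and all $t$, clipped EM satisfies
\[
\|\ba^{(t)}-\bb\|_\infty\le\frac{(1-\gamma/2)^t}{\delta}+\frac{4}{\gamma\delta^2}\sqrt{\frac{\log(4n/\eta)}{m_0}} .
\]
\end{theorem}

\begin{remark}
For fixed $\delta$ and $\kappa$, the limiting error has the same order as that of the workers' empirical accuracies when all true labels are known. It is attained with only three labels per task. The predicted label agrees with the oracle rule on every task with $|\sum_{j\in J_i}y_jr_{ij}|>\ell\|\ba^{(t)}-\bb\|_\infty/\delta$.
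\end{remark}

\section{Discussion}

For the binary one-coin model with enough tasks per worker, the non-concavity of the likelihood is harmless in the settings above. Majority voting is an adequate start when workers are better than chance, and a small random start is adequate under independent assignment.

The results also apply to one-coin models with an even number of categories. Suppose that worker $j$ reports the true category with probability $b_j$, and otherwise picks a category uniformly. Grouping the categories into two equal halves gives our binary model with the same $\bb$, so binary EM recovers all parameters.

Several questions remain. We do not treat the full multicategory EM iteration, class-dependent accuracies, or latent task factors as in \cite{xu}. The merging argument uses the symmetry between the two labels, and these models would need a replacement for it. In addition, our non-asymptotic bound assumes positive reliabilities. With adversarial or guessing workers, the sample guarantee is the asymptotic one in Corollary \ref{mle}.

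\section*{Supplementary Materials}

\subsection*{S.1\quad Reduction to two workers}

Let $g:[0,\infty)\to[0,\infty)$ be concave and $G:[0,\infty)\to[0,\infty]$ be convex. Assume that both are nondecreasing and vanish at $0$, and that $g(h)\le h\le G(h)$. A \emph{vote} with parameters $(h,y)$ is a variable $hX$, where $h\ge0$ and $X$ is a sign with mean $\tanh y$. It is \emph{admissible} if $g(h)\le y\le G(h)$.

\begin{lemma}\label{merge}
Let $\psi:\mathbb R\to\mathbb R$. If $\E\psi(V_1+V_2)\ge0$ for all independent admissible votes $V_1,V_2$, then $\E\psi(V_1+\dots+V_s)\ge0$ for any number of independent admissible votes.
\end{lemma}

\begin{proof}
The zero vote is admissible, so the claim holds for $s\le2$. Let $s\ge3$ and use induction. Fix $h_1,\dots,h_s$. The function $\Phi=\E\psi(\sum_kh_kX_k)$ is affine in each mean $\E X_k$, and the admissible means form a box. It suffices to prove $\Phi\ge0$ at a vertex that minimizes $\Phi$ over the box. At this vertex, each $k$ is of at least one of two types:
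\[
\text{lower: } y_k=g(h_k),\ \partial_k\Phi\ge0;\qquad\text{upper: } y_k=G(h_k),\ \partial_k\Phi\le0 .
\]
Here $\partial_k$ is the derivative in $\E X_k$. Since $s\ge3$, two indices have the same type. Call them $1$ and $2$, with $h_1\ge h_2$.

We will replace $y_2$ by a value $y_2'$, possibly inadmissible, without increasing $\Phi$. For finite $y_1$ and $y_2'$, the sum $h_1X_1+h_2X_2$ conditioned on $X_1X_2=\pm1$ is a vote with parameters
\[
(h_1\pm h_2,\ y_1\pm y_2').
\]
If both conditional votes are admissible, the induction hypothesis shows that the new value of $\Phi$ is nonnegative, which completes the proof.

For the lower type, take $y_2'=g(h_1)-g(h_1-h_2)$. Concavity gives $y_2'\le g(h_2)$, so $\Phi$ does not increase. We have $y_1-y_2'=g(h_1-h_2)$, and concavity also gives
\[
g(h_1+h_2)\le 2g(h_1)-g(h_1-h_2)=y_1+y_2'\le h_1+h_2 .
\]
Both conditional votes are therefore admissible.

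For the upper type with $G(h_1)<\infty$, take $y_2'=G(h_1)-G(h_1-h_2)\ge G(h_2)$. Again $\Phi$ does not increase. We have $y_1-y_2'=G(h_1-h_2)$, and by convexity
\[
h_1+h_2\le y_1+y_2'=2G(h_1)-G(h_1-h_2)\le G(h_1+h_2).
\]
If $G(h_1)=\infty$, take $y_2'=\infty$. The sum of the two votes is then the constant $h_1+h_2$, which is admissible because $G(h_1+h_2)=\infty$.
\end{proof}

\subsection*{S.2\quad Proof of Theorem \ref{cal}}

By continuity we may assume $M>1$. Define
\[
\varphi(x)=\artanh(M^{-1}\tanh x),\qquad\text{so that}\qquad \varphi'(x)=\frac{M^{-1}(1-\tanh^2x)}{1-M^{-2}\tanh^2x}.
\]
On $[0,\infty)$ this derivative is decreasing and lies in $(0,1/M]$. The condition $1/M\le b_k/a_k\le M$ says exactly that $y_k\ge\varphi(h_k)$ and $h_k\ge\varphi(y_k)$.

\medskip\noindent\emph{Part (i).}
Take $g=\varphi$ and $G=\varphi^{-1}$, with $G=\infty$ outside the range of $\varphi$. Each of the two inequalities has the form $\E\psi(\sum_k h_kX_k)\ge0$. By Lemma \ref{merge}, it suffices to consider two admissible votes. For such a pair we again write $a_i=\tanh h_i$, $b_i=\tanh y_i$ and $c_i=b_i/a_i$, with $c_i=1$ for a zero vote. Put
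\[
u_1=\frac{1-a_2^2}{1-a_1^2a_2^2},\qquad u_2=\frac{1-a_1^2}{1-a_1^2a_2^2}.
\]
Then $T=(a_1X_1+a_2X_2)/(1+a_1a_2X_1X_2)=a_1u_1X_1+a_2u_2X_2$, and
\begin{equation}\label{pair}
\E(X_1T)=b_1\big(u_1/c_1+a_2^2u_2\,c_2\big),\qquad u_1+a_2^2u_2=1 .
\end{equation}
The same holds with the indices exchanged. Hence $b_i/M\le\E(X_iT)\le Mb_i$ for $i=1,2$.

Every odd function on $\{-1,1\}^2$ is linear. Thus $\omega(T)=\nu_1X_1+\nu_2X_2$, and monotonicity gives $\nu_1,\nu_2\ge0$. Since $\E\omega(T)=\sum_i\nu_ib_i$ and $\E\{T\omega(T)\}=\sum_i\nu_i\E(X_iT)$, part (i) follows.

\medskip\noindent\emph{Part (ii).}
We narrow the admissible set so that large votes are calibrated strictly within the factor $M$. Let $\varphi_K$ equal $\varphi$ on $[0,K]$ and follow its tangent line after $K$. It is a concave increasing bijection of $[0,\infty)$, and $\varphi(x)\le\varphi_K(x)\le x/M$. We claim that if $\tanh K\in[\delta,1-\delta]$, then
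\begin{equation}\label{tan}
M\tanh\varphi_K(x)-\tanh x\ge\delta^{10}(M-1)/16\qquad\text{for }x\ge K+\delta/4 .
\end{equation}

To prove this, let $q(x)=\log\{M\tanh\varphi_K(x)/\tanh x\}$. This function is continuously differentiable and vanishes on $(0,K]$. Put $\sigma=\varphi'(K)\ge\delta^2$. For $x\ge K$,
\[
q'(x)=\frac{2w(x)}{\sinh 2x\,\sinh2\varphi_K(x)},\qquad w(x)=\sigma\sinh2x-\sinh2\varphi_K(x),\qquad w(K)=0 .
\]
Since $x\ge\delta$ and $x-\varphi_K(x)\ge\delta^2(M-1)$, we have
\[
w'(x)=2\sigma\{\cosh2x-\cosh2\varphi_K(x)\}\ge4\sigma x\{x-\varphi_K(x)\}\ge4\delta^5(M-1).
\]
So $q$ is nondecreasing. On $[K,K+\delta/4]$ we have $\sinh2x\le2/\delta$, and hence $q'(x)\ge2\delta^7(M-1)(x-K)$. Integrating gives $q(K+\delta/4)\ge\delta^9(M-1)/16$. Together with $\tanh x\ge\delta$, this proves \eqref{tan}.

Now let $H=\max_kh_k$ and $Y=\max_ky_k$ for the $s$ given workers, and note that $\varphi(Y)\le H$. Take $g=\varphi_H$ and $G=\varphi_Y^{-1}$. The given votes are admissible for this choice, and every admissible vote is also admissible in the sense of part (i). Consider either of the two cases
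\[
\psi=M\tanh-\tanh^2,\ \ f(c)=M-c;\qquad\quad\psi=M\tanh^2-\tanh,\ \ f(c)=Mc-1 .
\]
In both cases $f$ is affine and nonnegative on $[1/M,M]$, and $f(1)=M-1$. Keeping $H$ and $Y$ fixed, take an arbitrary admissible pair with $h_1\ge h_2$, so that $u_1\ge1/2$. Expanding by \eqref{pair} and dropping one nonnegative term gives
\begin{equation}\label{three}
\E\psi(V_1+V_2)\ge a_1b_1u_1^2f(1/c_1)+a_1b_1u_1a_2^2u_2f(c_2)+a_2b_2u_2^2f(1/c_2).
\end{equation}
We show that this is at least $\varepsilon=\delta^{11}(M-1)/64$ whenever $h_1+h_2\ge H+\delta$. We use the bound $1-\tanh^2(H+\delta/2)\ge e^{-\delta}\delta\ge\delta/2$.

Suppose first that $h_1<H+\delta/2$. Then $h_2>\delta/2$, so $a_1\ge a_2\ge\delta/3$. Also $b_i\ge\delta a_i$ and $u_2\ge\delta/2$. The last two coefficients in \eqref{three} are thus at least $\delta^6/324\ge\delta^{11}/64$. One of $f(c_2)$ and $f(1/c_2)$ is at least $M-1$, which gives the bound.

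Suppose next that $h_1\ge H+\delta/2$, so that $a_1u_1^2\ge\delta/4$. For the first choice of $f$, the first term of \eqref{three} equals $a_1u_1^2(Mb_1-a_1)$. It is at least $\varepsilon$ by \eqref{tan} with $K=H$ and $x=h_1$. For the second choice, it equals $a_1u_1^2(Ma_1-b_1)$. If $y_1\ge Y+\delta/4$, this is at least $\varepsilon$ by \eqref{tan} with $K=Y$ and $x=y_1$. Otherwise $\varphi(y_1)\le H+\delta/4$, and
\[
Ma_1-b_1=M\{\tanh h_1-\tanh\varphi(y_1)\}\ge M\delta^2/8,
\]
which again suffices.

Lemma \ref{merge} therefore applies to $\psi(x)-\varepsilon\mathbf 1(x\ge H+\delta)$. For the given workers it yields $\E\psi(S)\ge\varepsilon P(S\ge H+\delta)$, where $S=\sum_kh_kX_k$. The event $S\ge H+\delta$ occurs if the largest vote is positive, a second specified vote is positive, and the remaining votes have a nonnegative sum. These three events are independent, and each has probability at least $1/2$. Hence $\E\psi(S)\ge\varepsilon/8$. \qed

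\medskip
The function $\omega_j(x)-x$ is odd and nondecreasing. Applying part (i) to it shows that
\begin{equation}\label{weighted}
\E\{(M-T)\omega_j(T)\}\ge M\E T-\E T^2,\qquad \E\{(MT-1)\omega_j(T)\}\ge M\E T^2-\E T .
\end{equation}
By part (ii) with $\delta$ small enough, both sides are strictly positive whenever $s\ge2$ and $M>1$.

\subsection*{S.3\quad Proof of Theorem \ref{main}}

The iterates might approach the boundary of the cube, where EM has additional fixed points. The next two lemmas therefore include the boundary.

\begin{lemma}\label{maxp}
Suppose that Assumption \ref{as} holds, $\bb\in(0,1)^n$, $\ba\in\mathcal A\cap(0,1]^n$ and $M=1+\Delta(\ba)>1$. Call $j$ \emph{extremal} if $c_j\in\{M,1/M\}$. Then $(b_j-a_j)\partial_jL(\ba)\ge0$ for every extremal $j$, with strict inequality for at least one.
\end{lemma}

\begin{proof}
Let $j$ be extremal and fix a team $J\ni j$. By \eqref{grad}, its contribution to $(b_j-a_j)\partial_jL$ is a positive multiple of $\E\{(M-U_j)\omega_j(U_j)\}$ if $c_j=M$, and of $\E\{(MU_j-1)\omega_j(U_j)\}$ if $c_j=1/M$. The team $\{j\}$ contributes zero. For other teams there are two cases.
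\begin{enumerate}
\item[(a)] The set $J\setminus\{j\}$ consists of one worker $k$, or contains a worker $k$ with $a_k=1$. Then $U_j=a_kX_k$. The contribution is a positive multiple of $Mb_k-a_k$ or $Ma_k-b_k$, respectively. It is nonnegative, and vanishes only if $c_k=1/c_j$.
\item[(b)] The set $J\setminus\{j\}$ has at least two workers, all with $a_k<1$. The contribution is positive by \eqref{weighted}.
\end{enumerate}
Suppose that all contributions vanish for all extremal workers. If an extremal $j$ belonged to a team of size at least three, case (a) would give an extremal $k$ in this team with $a_k=1$. Since $\ba\in\mathcal A$, case (b) would then apply to $k$, a contradiction. So all teams containing an extremal $j$ have size at most two, and each neighbor $k$ of $j$ has $c_k=1/c_j$. The values $M$ and $1/M$ then give a bipartition of a component, contrary to Assumption \ref{as}.
\end{proof}

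\begin{lemma}\label{limit}
Let $\bb\in(-1,1)^n$, and let $\Lambda$ be the set of limit points of population EM started at $\ba^{(0)}\in(-1,1)^n$.
\begin{enumerate}
\item[(i)] The set $\Lambda$ is a compact connected subset of $\mathcal A$. On $\Lambda$, we have $L\ge L(\ba^{(0)})$ and $(1-a_j^2)\partial_jL=0$ for all $j$.
\item[(ii)] There is no set $B$ of workers such that, at every point of $\Lambda$, the numbers $a_j\partial_jL$ for $j\in B$ are all nonpositive and not all zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The iterates stay in the open cube because $|T_J|<1$. The EM ascent inequality and Pinsker's inequality give
\[
L(F(\ba))-L(\ba)\ge\sum_j\pi_j\,\mathrm{KL}\Big(\frac{1+F_j(\ba)}2\,\Big\|\,\frac{1+a_j}2\Big)\ge\frac12\sum_j\pi_j\{F_j(\ba)-a_j\}^2,
\]
where KL is the divergence between Bernoulli laws. As $L$ is bounded above, the steps tend to zero, so $\Lambda$ is connected. Since $L$ increases along the iterates, $\Lambda\subset\mathcal A$. The rest of (i) follows from \eqref{em} by continuity.

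Put $\rho_j=\partial_jL/\pi_j$. By \eqref{em},
\[
1-F_j(\ba)^2=(1-a_j^2)\mu_j(\ba),\qquad \mu_j=1-2a_j\rho_j-(1-a_j^2)\rho_j^2 .
\]
On $\Lambda$ we have $\mu_j=1-2a_j\rho_j$. If a set $B$ as in (ii) existed, then $\prod_{j\in B}\mu_j>1$ on $\Lambda$. By compactness, this product would exceed a constant larger than one at all late iterates. The positive quantity $\prod_{j\in B}(1-a_j^2)$ would then grow without bound, which is impossible.
\end{proof}

\noindent\emph{Parts (i) and (iii) of the theorem.}
Take $\gamma=0$ for part (i). Put $M=1+\Delta(\ba)$, $\bar N=(1-a_j^2)N_j$ and $\bar D=(1-a_j^2)D_j\in[0,1]$. In the setting of (iii), we have $M\le1/\delta$ and $1-a_j^2\ge\delta$. Averaging Theorem \ref{cal} and \eqref{weighted} over teams gives
\[
M\bar N-\bar D\ge\gamma(M-1),\qquad M\bar D-\bar N\ge\gamma(M-1).
\]
By \eqref{em}, $F_j/b_j=(1-\bar D)/c_j+\bar N$. Consequently
\[
\frac{1+\gamma(M-1)}{M}\le\frac{F_j(\ba)}{b_j}\le M-\gamma(M-1).
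\]
Since $M/(1+x)\le M-x$ for $0\le x\le M-1$, both $F_j/b_j$ and $b_j/F_j$ are at most $1+(1-\gamma)(M-1)$.

\medskip\noindent\emph{Part (ii).}
Uniqueness of the stationary point follows from Lemma \ref{maxp}. By part (i), $1+\Delta(\ba^{(t)})$ decreases to a limit $M$. Hence $\Lambda\subset(0,1]^n$, and $1+\Delta=M$ on $\Lambda$.

Suppose that $M>1$. Let $B=\{j:b_j=1/M\}$ and take $\ba\in\Lambda$. For $j\in B$, either $a_j<1$ and $\partial_jL=0$, or $a_j=1$, in which case $j$ is extremal and $\partial_jL\le0$. The worker with strict inequality in Lemma \ref{maxp} must have $a_j=1$, by Lemma \ref{limit}(i). That worker lies in $B$ and has $\partial_jL<0$. This contradicts Lemma \ref{limit}(ii), so $M=1$. \qed

\subsection*{S.4\quad Proof of Theorem \ref{signed}}

\begin{lemma}\label{align}
In the setting of Theorem \ref{signed}, suppose that $\ba\in\mathcal A$ satisfies $(1-a_j^2)\partial_jL=0$ and $a_j\partial_jL\ge0$ for all $j$. Then either $\ba=\pm\bb$, or $\ba=s\mathbf e_j$ with $sb_j=0$. In the latter case $L(\ba)=0$.
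\end{lemma}

\begin{proof}
If $\ba=s\mathbf e_j$, then $L(\ba)=0$, $\partial_jL=0$, and $\partial_kL=\pi_j\pi_ksb_jb_k$ for $k\ne j$. The hypotheses then hold exactly when $sb_j=0$.

Now let $\ba$ have at least two nonzero coordinates. Changing the signs of $a_j$ and $b_j$ together preserves the likelihood, so we may assume that all $a_j\ge0$. By independence of the assignment, the law of $U_j$ does not depend on whether $j\in J$.

Take $j$ with $a_j>0$. Then $D_j>0$, so \eqref{grad} gives $b_jN_j\ge a_jD_j>0$. Since $x/(1+a_jx)\le x$ whenever $1+a_jx>0$, it also gives $b_j\E U_j\ge0$. Conditioning on whether $j\in J$, we obtain
\[
b_j\E T_J=(1-\pi_j)b_j\E U_j+\pi_j(1-a_j^2)b_jN_j+\pi_ja_jb_j^2\,\E\frac{1-U_j^2}{1-a_j^2U_j^2}.
\]
All three terms are nonnegative. The second is positive if $a_j<1$, and the third is positive if $a_j=1$. Thus $\E T_J\ne0$, and every $b_j$ with $a_j>0$ has the sign of $\E T_J$. If instead $a_j=0$, then $0=\partial_jL=\pi_jb_j\E T_J$, so $b_j=0$.

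Replacing $\bb$ by $-\bb$ does not change $L$. We may therefore assume that $\ba$ and $\bb$ are positive on a common support and zero elsewhere. Delete the workers outside this support. The remaining co-labeling graph is complete and has at least three vertices. If $\ba\ne\bb$, Lemma \ref{maxp} gives a worker with $(b_j-a_j)\partial_jL>0$. This forces $a_j=1$ and $\partial_jL<0$, contrary to the hypothesis.
\end{proof}

Part (i) of the theorem follows, since $\pm\bb$ maximize $L$ and the other listed points were checked above.

Under independent assignment, a point of $\mathcal A$ has at most one coordinate of modulus one. At a point of $\Lambda$, therefore, at most one of the numbers $a_j\partial_jL$ is nonzero. Lemma \ref{limit}(ii), with $B$ the set of all workers, shows that some point of $\Lambda$ satisfies the hypotheses of Lemma \ref{align}. If that point is $\bb$ or $-\bb$, it is an isolated fixed point. As $\Lambda$ is connected, the iterates converge to it. If $L(\ba^{(0)})>0$, the other alternative is excluded. This proves the first claim of (iii).

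Let $\xi_j=X_j\mathbf 1(j\in J)$ and $\Pi=\diag(\pi_j)$. On the open cube the Jacobian of $F$ is
\begin{equation}\label{jac}
F'(\ba)=\Pi^{-1}\,\E\{(1-T_J^2)\,\xi\xi^\top\}\,\diag(1-a_j^2)^{-1}.
\end{equation}
The middle factor is positive definite, so all eigenvalues are positive. By \eqref{em}, $F'(\mathbf 0)=I+\Pi^{-1}\nabla^2L(\mathbf 0)$. The matrix $\nabla^2L(\mathbf 0)$ has zero diagonal and off-diagonal entries $\pi_j\pi_kb_jb_k$. Hence $F'(\mathbf 0)$ is self-adjoint for the inner product given by $\Pi$, has trace $n$, and is not the identity. Its largest eigenvalue $\lambda_1$ therefore exceeds one.

If no $b_j$ is zero, then $\mathbf 0$ is also isolated, and every trajectory converges to $\bb$, $-\bb$ or $\mathbf 0$. We use the following consequence of the stable manifold theorem \cite{lee}. If a $C^1$ self-map of an open subset of $\mathbb R^n$ has an invertible Jacobian everywhere, then the set of points whose orbits converge to a fixed point with a Jacobian eigenvalue of modulus greater than one has measure zero. Applied to $\mathbf 0$, this proves (ii).

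Finally, let $v_i$ be the coordinates of $\mathbf v$ in a $\Pi$-orthonormal eigenbasis of $F'(\mathbf 0)$, with eigenvalues $\lambda_i>0$. For fixed $t$, as $\epsilon\to0$,
\[
L(F^t(\epsilon\mathbf v))=\frac{\epsilon^2}2\sum_i(\lambda_i-1)\lambda_i^{2t}v_i^2+o(\epsilon^2).
\]
If $v_1\ne0$, the sum is positive for some $t$. The first claim of (iii) then applies to $F^t(\epsilon\mathbf v)$ for all small $\epsilon$. \qed

\subsection*{S.5\quad Proof of Corollary \ref{mle}}

The difference $L(\bb)-L(\ba)$ is an average over teams of the Kullback--Leibler divergences between the two mixture laws. A maximizer of $L$ thus satisfies $a_ja_k=b_jb_k$ on every edge. Likewise, a null vector $\mathbf v$ of $\mathcal I$ satisfies $v_jb_k+v_kb_j=0$ on every edge. In both settings, each component has an odd cycle of workers with nonzero reliability, from which every other worker can be reached through such workers. Following the cycle and then these paths shows that $\mathbf v=\mathbf 0$, and that $\ba$ equals $\bb$ up to one sign per component.

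By \eqref{em}, $F'(\bb)=I-\Sigma^{-1}\mathcal I$ with $\Sigma=\diag\{\pi_j/(1-b_j^2)\}$. This matrix is self-adjoint for $\Sigma$, and by \eqref{jac} its eigenvalues lie in $(0,1)$. So $F'$ has $\Sigma$-operator norm bounded away from one on a closed $\Sigma$-ball $\mathcal B$ centered at $\bb$.

There are finitely many response patterns. Almost surely, therefore, $\hat F$ and its Jacobian converge to $F$ and $F'$ uniformly on compact subsets of the open cube. For large $m$, $\hat F$ is a contraction of $\mathcal B$ into itself, with a fixed point $\hat\ba_m\to\bb$. The population iterates reach the interior of $\mathcal B$ in finitely many steps. For large $m$ the sample iterates do so too, and then converge to $\hat\ba_m$.

By Wald's consistency argument on the compact cube, the maximizers of the sample likelihood approach those of $L$. The sample likelihood is invariant under a sign change on any component. For large $m$ it therefore has a global maximizer in the interior of $\mathcal B$. This maximizer is a fixed point of $\hat F$, so it equals $\hat\ba_m$. The normal limit follows from the usual expansion of the score at $\bb$, since $\mathcal I$ is nonsingular. \qed

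\subsection*{S.6\quad Proof of Theorem \ref{finite}}

Take the design to be the empirical law of $J_1,\dots,J_m$, so that $\E\hat F=F$. Define
\[
W_j(r)=\sup_{\|\mathbf h-\mathbf y\|_\infty\le r}\big|(\hat F_j-F_j)(\ba)-(\hat F_j-F_j)(\bb)\big| .
\]
Let $m_{jk}$ count the tasks shared by $j$ and $k$, with $m_{jj}=m_j$. For fixed $j$, at most $d$ of these counts are nonzero, and their sum is at most $\ell m_j$. Since $\tanh$ is $1$-Lipschitz, symmetrization and the contraction inequality for Rademacher averages \cite{lt} give
\[
\E W_j(r)\le\frac{4r}{m_j}\sum_k\sqrt{m_{jk}}\le4r\sqrt{d\ell/m_0}.
\]
Changing the responses to one task changes $W_j(r)$ by at most $2\ell r/m_j$. By the bounded differences inequality, $W_j(r)\le\E W_j(r)+\ell r\sqrt{2x/m_0}$ with probability at least $1-e^{-x}$.

Take $x=\log(4nm_0/\eta)$ and the radii $r=2^{-s}/\delta$ for $0\le s\le\lceil\log_2m_0\rceil$. If $C$ is large enough, then with probability at least $1-\eta/2$ we have $W_j(r)\le\gamma\delta^3r/4$ for all $j$ and all these radii. By Hoeffding's inequality, with probability at least $1-\eta/2$,
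\[
\|\hat F(\bb)-F(\bb)\|_\infty\le\zeta:=\sqrt{2\log(4n/\eta)/m_0}.
\]

Work on the intersection of these events. For $\ba\in[\delta,1-\delta]^n$ we have $\|\mathbf h-\mathbf y\|_\infty\le\min\{1,\Delta(\ba)\}/\delta$. Some listed radius therefore lies between $\|\mathbf h-\mathbf y\|_\infty$ and $\{2\Delta(\ba)+1/m_0\}/\delta$. It follows that
\[
\delta^{-2}\|\hat F(\ba)-F(\ba)\|_\infty\le\frac\gamma2\Delta(\ba)+\frac{\gamma}{4m_0}+\frac{\zeta}{\delta^2}.
\]
Clipping is $1$-Lipschitz and does not increase $\Delta(F(\ba))$. Also, $\Delta$ is $\delta^{-2}$-Lipschitz on $[\delta,1-\delta]^n$ in the supremum norm. Theorem \ref{main}(iii) now gives
\[
\Delta(\ba^{(t+1)})\le(1-\gamma/2)\Delta(\ba^{(t)})+\frac{\gamma}{4m_0}+\frac{\zeta}{\delta^2}.
\]
Iterating, and using $\Delta(\ba^{(0)})\le1/\delta$ and $\|\ba-\bb\|_\infty\le\Delta(\ba)$, proves the theorem. \qed

\end{document}
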